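\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{case}{Case}
\newenvironment{claimproof}{\par\noindent\ignorespaces}{\hfill$\diamondsuit$\par\medskip}
\numberwithin{equation}{section}

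\begin{document}

\title[The Petek--\v{S}emrl theorem for finite-dimensional algebras]{The Petek--\v{S}emrl preserver theorem for arbitrary finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Denote by $M_n$ and $\mathcal{T}_n$ the algebras of all, and of all upper-triangular, complex $n\times n$ matrices. Work of Petek and \v{S}emrl shows that for $n\ge 3$ a continuous self-map of $M_n$ which preserves commutativity and spectrum is a Jordan automorphism. Gogi\'c and Toma\v{s}evi\'c determined the structural matrix algebras whose injective preservers into $M_n$ are all Jordan homomorphisms.

We settle the problem for every unital finite-dimensional complex algebra $\mathcal{A}$. All injective continuous commutativity and spectrum preservers $\mathcal{A}\to\mathcal{A}$ are Jordan automorphisms if and only if $e\mathcal{A}e=\mathbb{C}e$ for each primitive idempotent $e$, no direct summand of $\mathcal{A}$ is isomorphic to $M_2$, and the two characters of a quotient $\mathcal{T}_2$ never give the left and right actions on a one-dimensional ideal. We also find the exact condition without injectivity, and the exact condition for maps from an arbitrary unital subalgebra of $M_n$ into $M_n$. Finally, we allow any finite-dimensional codomain and show in particular that, for $n\ge4$ and every $m$, such a preserver $M_n\to M_m$ is the sum of a Jordan homomorphism and a commuting nilpotent term. The main tool is a Gleason-type theorem for algebras that need not be semisimple.
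\end{abstract}

\maketitle

\section{Introduction}

A linear map $\phi:\A\to\B$ between complex associative algebras is called a \emph{Jordan homomorphism} if
$$\phi(X^2)=\phi(X)^2,\qquad\text{for all }X\in\A.$$
Homomorphisms and antihomomorphisms have this property, and the classical theory asks how a general Jordan homomorphism is built from them (see \cite{JR} and the survey \cite{BZ}). Another line of research, which goes back to Kaplansky, tries to recognize Jordan homomorphisms from the spectral information they retain. For linear maps we refer to \cite{GK} and its references. Here we deal with the nonlinear side of the subject, where linearity is a part of the conclusion.

\smallskip

The model result concerns the algebra $M_n$ of complex $n\times n$ matrices.

\begin{theorem}[{\cite[Theorem 1.1]{Semrl}}]\label{thm:Semrl}
For $n\ge3$, every continuous map $M_n\to M_n$ which preserves commutativity and spectrum has the form $X\mapsto TXT^{-1}$ or $X\mapsto TX^tT^{-1}$ with $T\in M_n$ invertible.
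\end{theorem}

Petek and \v{S}emrl \cite{PS} had first proved this under an extra hypothesis. Versions for injective maps were obtained by Petek \cite{Petek} for the upper-triangular algebra $\ca{T}_n$, and by Gogi\'c, Petek and Toma\v{s}evi\'c \cite{GPT} for block upper-triangular algebras. Gogi\'c and Toma\v{s}evi\'c \cite{GT} then considered all subalgebras of $M_n$ containing the diagonal matrices, known as \emph{structural matrix algebras} (SMAs). They found that the theorem holds for some of them and fails for others, and they identified the dividing line (Theorem \ref{thm:GT} below). Other extensions replace $M_n$ by a matrix group or by a set of normal or diagonalizable matrices \cite{CGT,Ch1,Ch2}. For general finite-dimensional algebras, the consequences of continuity and of the spectral hypothesis alone are described in \cite{GT2,Gogic}. We know of no version of Theorem \ref{thm:Semrl} in the literature for finite-dimensional algebras other than SMAs, or for maps into larger matrix algebras.

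The proofs for SMAs work with matrix units and rank-one matrices. They use in an essential way that the space $e\A f$ between two primitive idempotents is at most one-dimensional, so that a homogeneous map is automatically linear on it. In a general algebra these spaces have arbitrary dimensions, they multiply in an arbitrary way, and there is no distinguished representation in which to measure rank.

\smallskip

The aim of this paper is to determine all finite-dimensional algebras for which the Petek--\v{S}emrl theorem is true. Our main result, Theorem \ref{thm:main}, says that for injective self-maps of $\A$ there are exactly three obstructions: a primitive idempotent $e$ with $e\A e\ne\C e$, a direct summand $M_2$, and a quotient $\ca{T}_2$ whose two characters reappear as the left and right actions on a one-dimensional ideal. Without injectivity, the obstructions are the first of these and any quotient isomorphic to $M_2$ or $\ca{T}_2$ (Theorem \ref{thm:noninjective}). We also complete the problem in the form studied in \cite{GPT,GT}, by treating maps from an arbitrary unital subalgebra of $M_n$ into $M_n$ (Corollary \ref{cor:subalgebras}). Our last theorem removes every restriction on a finite-dimensional codomain. If $\A$ has no irreducible representation of dimension less than four, then a preserver on $\A$ has, at each point, the same diagonalizable part as a fixed Jordan homomorphism (Theorem \ref{thm:codomain}). This last statement is false in dimensions one and two, and we have not been able to decide it in dimension three.

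The method is to regard a preserver as a finitely additive measure on idempotents. We prove a structure theorem for the resulting maps (Proposition \ref{prop:Gleason}), which confines all nonlinearity to quotients with two primitive idempotents. It is an analogue of Gleason's theorem \cite{Gleason}. Theorems of this type for idempotent operators go back to Mushtari and Matveichuk \cite{MM,Mushtari}, and for Lie algebras to Entov and Polterovich \cite{EP}. Our argument is elementary and uses none of them. It does not use Theorem \ref{thm:Semrl} either, and so gives a short new proof of it.

\smallskip

The paper is arranged as follows. Section \S\ref{sec:prelim} fixes the notation and translates the obstructions into the language of Peirce decompositions. Section \S\ref{sec:main} contains the Gleason-type theorem and the classification results. Arbitrary codomains are treated in Section \S\ref{sec:codomain}. In Section \S\ref{sec:examples} we apply the criteria to SMAs, path algebras and Nakayama algebras, and comment on the hypotheses.

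\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $\A$ is a finite-dimensional complex algebra with identity $1\neq0$, equipped with a submultiplicative norm, and $\ca{R}$ is its radical. The letter $\B$ stands for a unital complex Banach algebra.
\begin{itemize}
\item We put $[1,n]:=\{1,\ldots,n\}$ and reserve $\iu$ for the imaginary unit.
\item We write $X\leftrightarrow Y$ if $XY=YX$, and $X\perp Y$ if $XY=YX=0$. Also, $X\circ Y:=XY+YX$. A product of subspaces means the linear span of the products.
\item The invertible elements and the idempotents of $\A$ form the sets $\A^\times$ and $\Id(\A)$. The spectrum of $X$ is $\spc(X)$.
\item An element is \emph{diagonalizable} if it is a linear combination of pairwise orthogonal idempotents. The Jordan decomposition of $X\in\A$ into commuting diagonalizable and nilpotent parts is written $X=X_{\mathrm s}+X_{\mathrm n}$. Both parts are polynomials in $X$.
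\item A \emph{CS map} is a continuous map $\phi:\A\to\B$ such that $X\leftrightarrow Y$ implies $\phi(X)\leftrightarrow\phi(Y)$, and $\spc(\phi(X))\subseteq\spc(X)$ for all $X$. It is a \emph{CS preserver} if the two spectra are always equal.
\item Two characters of $\A$ are \emph{linked} if they are the diagonal entries, in either order, of an epimorphism $\A\to\ca{T}_2$.
\end{itemize}

The following theorem is used only in Corollary \ref{cor:subalgebras}.

\begin{theorem}[{\cite[Theorem 3.7]{GT}}]\label{thm:GT}
Let $\rho$ be a reflexive and transitive relation on $[1,m]$, and let $\A_\rho\subseteq M_m$ be the SMA spanned by the matrix units $E_{ij}$, $(i,j)\in\rho$. All injective CS preservers $\A_\rho\to M_m$ are Jordan homomorphisms if and only if
\begin{equation}\label{eq:GT}
\text{for each $(i,j)\in\rho$ with $i\ne j$, some $k\notin\{i,j\}$ is $\rho$-comparable with both $i$ and $j$.}
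\end{equation}
\end{theorem}

A \emph{frame} of $\A$ is a tuple $(e_1,\ldots,e_n)$ of pairwise orthogonal primitive idempotents with sum $1$. Given a frame, we put $\A_{ij}:=e_i\A e_j$ and, for $i\ne j$,
$$f_{ij}:=e_i+e_j,\qquad \ca{C}_{ij}:=f_{ij}\A f_{ij},\qquad \ca{V}_{ij}:=\A_{ij}+\A_{ji}.$$
The first two of the following facts are standard (see \cite[Chapter 3]{DK}).
\begin{enumerate}[(F1)]
\item All frames have the same length $n$, and any two are conjugate after reordering. Every family of pairwise orthogonal idempotents consists of sums of members of one frame. Moreover, $\A_{ii}=\C e_i\oplus e_i\ca{R}e_i$.
\item Write $\A/\ca{R}\cong M_{k_1}\oplus\cdots\oplus M_{k_p}$. The image of $e_i$ is a rank-one idempotent in one summand, and we write $i\sim j$ if $e_i$ and $e_j$ give the same summand. The \emph{classes} of this relation have sizes $k_1,\ldots,k_p$, which are the dimensions of the irreducible representations of $\A$. If $i\not\sim j$, then $\A_{ij}\subseteq\ca{R}$. For $i,j$ ranging over a class there are matrix units $E_{ij}\in\A_{ij}$ with $E_{ii}=e_i$. In particular, $i\sim j$ if and only if $e_i$ and $e_j$ are conjugate.
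\item An \emph{elementary move} replaces a frame by its conjugate under $1+y$, where $y\in\A_{kl}$ and $k\ne l$. For every $s\in\A^\times$, the frame $(se_is^{-1})_i$ is reached from $(e_i)_i$ by finitely many elementary moves, each taken with respect to the current frame.
\end{enumerate}
To see (F3), note that $\A^\times$ is path-connected, being the complement of a complex hypersurface. By the inverse function theorem, products of invertible elements $1+y$ with $y\in\bigcup_{k,l}\A_{kl}$ fill a neighbourhood of $1$. These elements therefore generate $\A^\times$, and those with $k=l$ fix the frame. The connectedness of $\A^\times$ also shows that $i\sim j$ if and only if $e_i$ and $e_j$ are joined by a path in $\Id(\A)$.

\smallskip

For $X\in\A$, let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues, with multiplicities, of its image in $M_{k_1}\oplus\cdots\oplus M_{k_p}\subseteq M_n$. They exhaust $\spc(X)$. We call $X$ \emph{regular} if they are distinct. Since
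\begin{equation}\label{eq:delta}
\delta(X):=\prod_i\lambda_i\prod_{i<j}(\lambda_i-\lambda_j)^2
\end{equation}
is a nonzero homogeneous polynomial on $\A$, the open set of regular elements is dense. The Riesz idempotents of a regular element form a frame.

We say that $\A$ has \emph{scalar corners} if $e\A e=\C e$ for every primitive idempotent $e$. This property passes to all algebras $f\A f$ with $0\neq f\in\Id(\A)$. Assume it for the rest of this section. An element commuting with a frame then lies in its span. Hence regular elements are diagonalizable, and \emph{the diagonalizable elements are dense in $\A$}. Furthermore, $\A_{ij}=\C E_{ij}$ for $i\sim j$, so that
$$\A=\Sigma\oplus\ca{R},\qquad\text{where}\qquad \Sigma:=\bigoplus_{i\sim j}\A_{ij}\cong\A/\ca{R},\qquad \ca{R}=\bigoplus_{i\not\sim j}\A_{ij}.$$
If $i\not\sim j$, then $\A_{ij}\A_{ji}\subseteq\ca{R}\cap\C e_i=0$, and so $\ca{V}_{ij}^2=0$. For $i\ne j$ we define two subspaces of $\ca{V}_{ij}$:
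\begin{align*}
\ca{W}_{ij}&:=\sum_{k\ne i,j}(\A_{ik}\A_{kj}+\A_{jk}\A_{ki}),\\
\ca{S}_{ij}&:=\{v\in\ca{V}_{ij}: v\A(1-f_{ij})=(1-f_{ij})\A v=0\}\\
&\phantom{:}=\{v\in\ca{V}_{ij}: v\circ z=0\text{ for all }z\in\ca{V}_{ik}\cup\ca{V}_{jk},\ k\ne i,j\}.
\end{align*}
Each of them is the sum of its intersections with $\A_{ij}$ and $\A_{ji}$. We call $\{i,j\}$ an \emph{edge} if $\ca{W}_{ij}\ne\ca{V}_{ij}$, and a \emph{free edge} if in addition $\ca{S}_{ij}\ne0$.

\begin{lemma}\label{le:edges}
Suppose that $\A$ has scalar corners.
\begin{enumerate}[(a)]
\item If $\{i,j\}$ is an edge, then either $\{i,j\}$ is a class (an edge of the \emph{first kind}), or $\{i\}$ and $\{j\}$ are classes (an edge of the \emph{second kind}). In both cases $\ca{W}_{ij}$ is a nilpotent ideal of $\ca{C}_{ij}$, and $\pi_{ij}(X):=f_{ij}Xf_{ij}+\ca{W}_{ij}$ defines an epimorphism $\A\to\ca{C}_{ij}/\ca{W}_{ij}$.
\item $\A$ has an edge if and only if it has a quotient isomorphic to $M_2$ or $\ca{T}_2$.
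\item $\A$ has a free edge if and only if it has a direct summand isomorphic to $M_2$, or there are linked characters $\chi,\chi'$ and a nonzero $w\in\A$ such that
\begin{equation}\label{eq:line}
Xw=\chi(X)w\quad\text{and}\quad wX=\chi'(X)w,\qquad\text{for all }X\in\A.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f:=f_{ij}$.

(a) If some $k\notin\{i,j\}$ satisfies $k\sim i$, then $e_i=E_{ik}E_{ki}$ gives $\ca{V}_{ij}=\ca{W}_{ij}$. The same holds if $k\sim j$. So for an edge no such $k$ exists, which is the first assertion. It follows that $\A_{ik}\A_{ki}=\A_{jk}\A_{kj}=0$ for $k\ne i,j$. Hence $\ca{W}_{ij}=f\A(1-f)\A f\subseteq\ca{R}$, and the rest is immediate.

(b) If $\{i,j\}$ is a class, then $\ca{C}_{ij}\cong M_2$ and $\ca{W}_{ij}\subseteq\ca{R}\cap\ca{C}_{ij}=0$. So it is an edge, and $\pi_{ij}$ maps onto $M_2$. For an edge of the second kind, $e_iXe_i=\chi_i(X)e_i$ defines a character $\chi_i$, and likewise for $j$. After interchanging $i$ and $j$ if necessary, there is a nonzero functional $\xi$ on $\A_{ij}$ which vanishes on $\A_{ij}\cap\ca{W}_{ij}$. Then
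\begin{equation}\label{eq:T2}
X\mapsto\begin{bmatrix}\chi_i(X)&\xi(e_iXe_j)\\0&\chi_j(X)\end{bmatrix}
\end{equation}
is an epimorphism onto $\ca{T}_2$.

Conversely, let $\pi$ be an epimorphism onto $M_2$ or $\ca{T}_2$. No $\pi(e_k)$ is the identity, because $\A_{kk}=\C e_k$. So exactly two of them are nonzero, say $\pi(e_i)$ and $\pi(e_j)$. Then $\pi(\ca{W}_{ij})=0$, while $\pi(\ca{V}_{ij})\ne0$ since the range is not commutative. Thus $\{i,j\}$ is an edge. If the range is $\ca{T}_2$, the edge is of the second kind and the diagonal entries of $\pi$ are $\chi_i$ and $\chi_j$.

(c) Let $\{i,j\}$ be an edge of the first kind. If $0\ne v\in\ca{S}_{ij}$, then $f\in\ca{C}_{ij}v\ca{C}_{ij}$, so $f\A(1-f)=(1-f)\A f=0$. Hence the edge is free exactly when $f$ is central, and such edges correspond to the direct summands $M_2$. By the proof of (b), the edges of the second kind correspond to the pairs $\{\chi_i,\chi_j\}$ of linked characters. For such an edge, $\ca{V}_{ij}^2=0$ shows that $\ca{S}_{ij}\cap\A_{ij}$ is the set of solutions of \eqref{eq:line} with $\chi=\chi_i$ and $\chi'=\chi_j$. The same holds with $i$ and $j$ interchanged.
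\end{proof}

\section{Main results}\label{sec:main}

We begin by attaching to a CS map a map on idempotents. The connectedness argument in the first lemma is taken from \cite[Lemma 2.1]{Semrl} and \cite{CGT}.

\begin{lemma}\label{le:Q}
Let $\phi:\A\to\B$ be a CS map. For $P\in\Id(\A)$ put
$$Q(P):=\frac1{2\pi\iu}\int_{|z-1|=1/2}(z1-\phi(P))^{-1}\,dz\in\Id(\B).$$
\begin{enumerate}[(a)]
\item $Q$ is continuous and $Q(1)=1$. If $P\perp P'$, then $Q(P)\perp Q(P')$ and $Q(P+P')=Q(P)+Q(P')$.
\item If $X\leftrightarrow P$, then $\phi(X)\leftrightarrow Q(P)$.
\item If $X_{\mathrm s}=\sum_k\lambda_kP_k$, where the $P_k$ are pairwise orthogonal idempotents commuting with $X$, then $\phi(X)-\sum_k\lambda_kQ(P_k)$ is quasinilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b), the continuity of $Q$ and $Q(1)=1$ are clear from the formula. Let $\ca{C}$ be a commutative unital subalgebra of $\A$, with characters $\chi_1,\ldots,\chi_r$. Let $\ca{M}$ be a maximal commutative subalgebra of $\B$ containing $\phi(\ca{C})$. It is closed and inverse-closed, so it contains $Q(P)$ for $P\in\Id(\ca{C})$.

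Fix a character $\omega$ of $\ca{M}$. For $Y\in\ca{C}$ we have $\omega(\phi(Y))\in\spc(Y)\subseteq\{\chi_1(Y),\ldots,\chi_r(Y)\}$. The set on which the $\chi_t$ take distinct values is the complement of finitely many complex hyperplanes, so it is connected and dense in $\ca{C}$. The conditions $\omega(\phi(Y))=\chi_t(Y)$ partition it into relatively closed subsets. Hence $Y\mapsto\omega(\phi(Y))$ is one of the characters $\chi_t$ on all of $\ca{C}$.

Now $\omega(Q(P))=\omega(\phi(P))$ for $P\in\Id(\ca{C})$, and idempotents of $\ca{M}$ with equal Gelfand transforms coincide. Taking $\ca{C}$ to contain $P$ and $P'$, we get (a). Taking it to contain $X$ and the $P_k$, we see that every $\omega$ annihilates the element in (c).
\end{proof}

A map from $\A$ to a normed space is called \emph{quasi-linear} if it is continuous and its restriction to the span of every frame is linear.

\begin{lemma}\label{le:quasilinear}
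Suppose that $\A$ has scalar corners, and let $\phi:\A\to\B$ be a CS map. Assume one of the following:
\begin{enumerate}[(1)]
\item $\phi$ maps diagonalizable elements to diagonalizable elements;
\item $\B=\A$, and $\phi$ is injective or a CS preserver.
\end{enumerate}
Then $\phi(\sum_i\lambda_ie_i)=\sum_i\lambda_iQ(e_i)$ for every frame $(e_i)_i$ and all scalars $\lambda_i$. In particular, $\phi$ is quasi-linear and $\phi(X^2)=\phi(X)^2$ for all $X\in\A$. Under {\upshape(2)}, $\phi$ maps frames to frames.
\end{lemma}

\begin{proof}
Let $X=\sum_i\lambda_ie_i$. Under (1), $\phi(X)-\sum_i\lambda_iQ(e_i)$ is a difference of commuting diagonalizable elements. It is therefore diagonalizable, and it is quasinilpotent by Lemma \ref{le:Q}, so it is zero. The identity for squares follows by density.

Assume (2). We claim that $Q(P)\ne0$ for every primitive idempotent $P$. For a CS preserver this holds because $1\in\spc(\phi(P))$. If $\phi$ is injective, its range is open by the invariance of domain, so some $\phi(Y)$ is regular. Then $Y$ is regular as well, and by Lemma \ref{le:Q}(c) $Q$ vanishes at none of its Riesz idempotents. Any primitive idempotent is joined to one of these by a path of idempotents. Since $Q$ is continuous and nonzero idempotents have norm at least $1$, the claim follows.

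Thus $(Q(e_i))_i$ consists of $n$ nonzero orthogonal idempotents and is a frame. The element $\phi(X)$ commutes with it, hence lies in its span. So (1) holds.
\end{proof}

By a \emph{measure} we mean a map $\mu$ from $\Id(\A)$ to a vector space such that $\mu(P+P')=\mu(P)+\mu(P')$ whenever $P\perp P'$. If $e\in\Id(\A)$ and $x$ lies in $e\A(1-e)$ or in $(1-e)\A e$, then $e+x$ is an idempotent, and we put
$$\mu_e(x):=\mu(e+x)-\mu(e).$$
The next two lemmas are purely algebraic and hold for every $\A$.

\begin{lemma}\label{le:measure}
Let $\mu$ be a measure and let $e,f,g$ be pairwise orthogonal idempotents.
\begin{enumerate}[(a)]
\item $\mu_e(x)=-\mu_f(-x)$ for $x\in e\A f$.
\item $\mu_e(x+z)=\mu_e(x)+\mu_e(z)$ for $x\in e\A f$ and $z\in e\A g$.
\item $\mu_e(z+w)=\mu_e(z)+\mu_e(w)$ for $z\in e\A g$ and $w\in e\A f\A g$.
\end{enumerate}
The same statements hold with the order of all products reversed.
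\end{lemma}

\begin{proof}
The idempotents $e+x$ and $f-x$ are orthogonal, with sum $e+f$. This gives (a). The idempotents $e+x+z$, $f-x$ and $g-z$ are pairwise orthogonal, with sum $e+f+g$. Hence $\mu_e(x+z)=-\mu_f(-x)-\mu_g(-z)$, and (b) follows from (a).

In (c) we may assume, by induction, that $w=xb$ with $x\in e\A f$ and $b\in f\A g$. The idempotents $e$, $f':=f+b$ and $g':=g-b$ are pairwise orthogonal. We have $x+w=xf'\in e\A f'$ and $z=zg'\in e\A g'$. Applying (b) to both triples, we obtain
$$\mu_e(x)+\mu_e(w+z)=\mu_e(x+w+z)=\mu_e(x+w)+\mu_e(z)=\mu_e(x)+\mu_e(w)+\mu_e(z).$$
For the last sentence, pass to the opposite algebra.
\end{proof}

\begin{lemma}\label{le:unique}
Fix a frame of length $n\ge2$. A measure which vanishes on $\Id(\ca{C}_{ij})$ for all $i\ne j$ is identically zero.
\end{lemma}

\begin{proof}
By (F1) and (F3), it is enough to show that the hypothesis survives an elementary move. Let $s=1+y$ with $y\in\A_{kl}$, $k\ne l$, and let $P\in\Id(\ca{C}_{ij})$. If $\{k,l\}$ is equal to or disjoint from $\{i,j\}$, then $sPs^{-1}\in\ca{C}_{ij}$. Suppose that $l\in\{i,j\}$ and $k\notin\{i,j\}$. Then $sPs^{-1}=P+x$, where $x:=yP\in e_k\A P$. By Lemma \ref{le:measure}(a) and (b),
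$$\mu(P+x)=\mu_P(x)=-\mu_{e_k}(-x)=-\mu_{e_k}(-xe_i)-\mu_{e_k}(-xe_j).$$
The last two terms vanish, since they involve only idempotents of $\ca{C}_{ki}$ and $\ca{C}_{kj}$. The remaining case is the mirror image of this one.
\end{proof}

We can now prove the Gleason-type theorem.

\begin{proposition}\label{prop:Gleason}
Suppose that $\A$ has scalar corners, fix a frame, and let $\mu$ be a quasi-linear map on $\A$. Then $\mu$ is homogeneous, and
\begin{equation}\label{eq:Gleason}
\mu(X)=L(X)+\sum_{\{i,j\}\text{ an edge}}F_{ij}(f_{ij}Xf_{ij}),\qquad\text{for all }X\in\A,
\end{equation}
where $L$ is linear, and each $F_{ij}$ is a map on $\ca{C}_{ij}$ which vanishes on $\C e_i+\C e_j$ and is invariant under translations by $\ca{W}_{ij}$. In particular,
\begin{equation}\label{eq:W}
\mu(X+w)=\mu(X)+\mu(w),\qquad\text{for all }X\in\A\text{ and }w\in\sum_{i\ne j}\ca{W}_{ij}.
\end{equation}
\end{proposition}

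\begin{proof}
We may assume that $n\ge2$. The restriction of $\mu$ to $\Id(\A)$ is a measure. The identity $\mu(tX)=t\mu(X)$ holds for diagonalizable $X$, hence for all $X$.

\begin{claim}\label{cl:limit}
Let $P\in\Id(\A)$ and $z\in P\A(1-P)$. If $\mu_P$ is additive on $\C z$, then $\mu_P(z)=\mu(z)$.
\end{claim}
\begin{claimproof}
For $N\in\N$ we have $\mu_P(z)=\frac1N\mu_P(Nz)=\mu(\frac1NP+z)-\frac1N\mu(P)$. Let $N\to\infty$.
\end{claimproof}

\begin{claim}\label{cl:M3}
$\mu$ is linear on every corner $f\A f$ isomorphic to $M_3$.
\end{claim}
\begin{claimproof}
Identify the corner with $M_3$, and let $(P,P',P'')$ be any frame of $M_3$. Since $PM_3P''=PM_3P'M_3P''$, Lemma \ref{le:measure}(c) shows that $\mu_P$ is additive on $PM_3P''$. It is likewise additive on $PM_3P'$, and so on $PM_3(I-P)$ by Lemma \ref{le:measure}(b). By Claim \ref{cl:limit} it agrees with $\mu$ there. For $z$ in this space and $t\ne0$ we get
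$$\mu(tP+z)=t\mu(P+z/t)=t\mu(P)+\mu(z).$$
So $\mu$ is linear on $PM_3$, and by symmetry on $M_3P$, for every rank-one idempotent $P$. This says that $(u,h)\mapsto\mu(uh)$ is bilinear in the column $u$ and the row $h$. Hence $\mu$ agrees with a linear map on the rank-one matrices. By quasi-linearity the two maps agree on the diagonalizable matrices, and by continuity everywhere.
\end{claimproof}

\begin{claim}\label{cl:corner}
$\mu(X+w)=\mu(X)+\mu(w)$ for all $X\in\ca{C}_{ij}$ and $w\in\ca{W}_{ij}$.
\end{claim}
\begin{claimproof}
If $i\sim j$, then either $\{i,j\}$ is a class and $\ca{W}_{ij}=0$, or Claim \ref{cl:M3} applies. Let $i\not\sim j$, so that $\ca{V}_{ij}^2=0$. By iteration and symmetry we may assume that $w\in\A_{ik}\A_{kj}$ for some $k\ne i,j$. By continuity we may assume that $X=\lambda e_i+\lambda'e_j+v$, where $v\in\ca{V}_{ij}$ and $t:=\lambda-\lambda'\ne0$. Then
$$P:=e_i+v/t,\qquad P':=e_j-v/t,\qquad e_k$$
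are pairwise orthogonal idempotents, and $w=PwP'\in P\A e_k\A P'$. Lemma \ref{le:measure}(c) and Claim \ref{cl:limit} give $\mu(P+w/t)=\mu(P)+\mu(w/t)$. Now $X=\lambda'f_{ij}+tP$ and $X+w=\lambda'f_{ij}+t(P+w/t)$, where $P$ and $P+w/t$ are idempotents of $\ca{C}_{ij}$. The claim follows by quasi-linearity.
\end{claimproof}

In particular, $\mu$ is linear on each $\ca{W}_{ij}$. Since $\A=\spn\{e_1,\ldots,e_n\}\oplus\bigoplus_{i<j}\ca{V}_{ij}$, there is a linear map $L$ which agrees with $\mu$ on the span of the frame and on every $\ca{W}_{ij}$. Let $F_{ij}$ be the restriction of $\mu-L$ to $\ca{C}_{ij}$. It vanishes on $\C e_i+\C e_j$ and, by Claim \ref{cl:corner}, it is invariant under translations by $\ca{W}_{ij}$. Thus $F_{ij}=0$ unless $\{i,j\}$ is an edge.

For an edge, the continuous map $G_{ij}(X):=F_{ij}(f_{ij}Xf_{ij})$ depends only on $\pi_{ij}(X)$. Let $s\in\A^\times$. By Lemma \ref{le:edges}(a), $s':=f_{ij}sf_{ij}$ is invertible in $\ca{C}_{ij}$ modulo a nilpotent ideal, hence invertible in $\ca{C}_{ij}$, and
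$$G_{ij}\Big(\sum_k\lambda_kse_ks^{-1}\Big)=(\mu-L)\big(s'(\lambda_ie_i+\lambda_je_j)s'^{-1}\big).$$
The right-hand side is linear in the $\lambda_k$, so $G_{ij}$ is quasi-linear. It vanishes on $\ca{C}_{kl}$ for $\{k,l\}\ne\{i,j\}$. Therefore $\mu-L-\sum G_{ij}$ is a quasi-linear map which vanishes on every $\ca{C}_{kl}$. By Lemma \ref{le:unique} it vanishes on all idempotents, hence on all diagonalizable elements, hence on $\A$.
\end{proof}

Next we show that each obstruction produces a nonlinear preserver. Cases \ref{case:M2} and \ref{case:T2} below adapt \cite[Example 7]{PS} and the construction in the proof of \cite[Theorem 3.7]{GT}.

\begin{lemma}\label{le:counter}
\phantom{x}
\begin{enumerate}[(a)]
\item If $\A$ does not have scalar corners, or if it has scalar corners and a free edge, then there is a nonlinear bijective CS preserver $\A\to\A$.
\item If $\A$ has scalar corners and an edge, then there is a nonlinear CS preserver $\A\to\A$.
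\end{enumerate}
These maps can be chosen to send diagonalizable elements to diagonalizable elements.
\end{lemma}

\begin{proof}
When $\A$ has scalar corners, the last sentence is automatic by Lemma \ref{le:quasilinear}. In that situation we denote by $\sigma:\A\to\Sigma$ the projection along $\ca{R}$. It is a homomorphism and preserves spectra.

\begin{case}
Suppose that $\A$ does not have scalar corners. With $\delta$ as in \eqref{eq:delta}, put
$$\phi(X):=X_{\mathrm s}+\max\{1,|\delta(X)|\}\,X_{\mathrm n}.$$
This map is continuous on the open set of regular elements, and it is the identity on the open set $\{|\delta|<1\}$. These two sets cover $\A$. Since $\phi(X)$ is a polynomial in $X$ with the same diagonalizable part, $\phi$ is a CS preserver which fixes the diagonalizable elements. It is bijective, because $\delta(X)=\delta(X_{\mathrm s})$. It is the identity near $0$, but it moves large multiples of $\sum_kke_k+r$, where $0\ne r\in e_i\ca{R}e_i$. So it is not linear.
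\end{case}

\begin{case}\label{case:M2}
Let $\{i,j\}$ be an edge of the first kind. On $\ca{C}_{ij}\cong M_2$ define
$$\psi\left(\begin{bmatrix}a&b\\c&d\end{bmatrix}\right):=\begin{bmatrix}a&\omega b\\\overline{\omega}c&d\end{bmatrix},\qquad \omega:=\exp\frac{\pi\iu|b|}{|b|+|c|},$$
with $\omega:=1$ if $b=c=0$. This is a continuous spectrum-preserving bijection, and it is not additive on the two off-diagonal matrix units. It satisfies $\psi(\lambda X+\lambda'I)=\lambda\psi(X)+\lambda'I$. The commutant of a nonscalar $X\in M_2$ is $\C X+\C I$, so $\psi$ preserves commutativity. Extend $\psi$ by the identity on the other summands of $\Sigma$ and compose with $\sigma$. This gives a map as in (b). If the edge is free, then $\ca{C}_{ij}$ is a direct summand of $\A$, and extending $\psi$ by the identity on the complementary summand gives a map as in (a).
\end{case}

\begin{case}\label{case:T2}
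Let $\{i,j\}$ be an edge of the second kind. In the notation of \eqref{eq:T2}, put $t(X):=\chi_i(X)-\chi_j(X)$ and $y(X):=\xi(e_iXe_j)$. If $X\leftrightarrow Y$, then their images in $\ca{T}_2$ commute, which means that
\begin{equation}\label{eq:ty}
t(X)y(Y)=t(Y)y(X).
\end{equation}
For (b), let $\theta:=\sigma$ and choose any nonzero $w\in\A_{ij}$. For (a), let $\theta$ be the identity map and choose a nonzero $w\in\ca{S}_{ij}$ lying in $\A_{ij}$ or in $\A_{ji}$. In both cases $w\in\ca{R}$ and $[\theta(X),w]=\pm t(X)w$ for all $X$, with a fixed sign. The function
$$g(t,y):=\frac{y|y|}{|t|+|y|},\qquad g(0,0):=0,$$
is Lipschitz and nonadditive on $\C^2$, and $g(ct,cy)=cg(t,y)$ for all $c\in\C$. For $\varepsilon>0$ put
$$\phi(X):=\theta(X)+\varepsilon\, g(t(X),y(X))\,w.$$
This map is continuous and nonlinear, and it preserves spectra since $w\in\ca{R}$. If $X\leftrightarrow Y$, then
$$[\phi(X),\phi(Y)]=\pm\varepsilon\big(g(t(X)t(Y),t(X)y(Y))-g(t(X)t(Y),t(Y)y(X))\big)w=0$$
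by \eqref{eq:ty}. When $\theta$ is the identity and $\varepsilon$ is small, $\phi$ differs from the identity by a strict contraction, so it is bijective.\qedhere
\end{case}
\end{proof}

\begin{theorem}\label{thm:main}
For a unital finite-dimensional complex algebra $\A$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The algebra $\A$ satisfies the three conditions:
\begin{itemize}
\item $e\A e=\C e$ for every primitive idempotent $e$;
\item no direct summand of $\A$ is isomorphic to $M_2$;
\item if $\chi$ and $\chi'$ are linked characters, then no nonzero $w\in\A$ satisfies $Xw=\chi(X)w$ and $wX=\chi'(X)w$ for all $X\in\A$.
\end{itemize}
\item Every injective CS map $\A\to\A$ is a Jordan automorphism.
\item Every bijective CS preserver $\A\to\A$ is a Jordan automorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le:edges}(c), condition (i) says that $\A$ has scalar corners and no free edge. The implication (ii)$\implies$(iii) is trivial, and (iii)$\implies$(i) is Lemma \ref{le:counter}(a).

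\smallskip

\noindent\fbox{$(i)\implies(ii)$} Let $\phi:\A\to\A$ be an injective CS map, and fix a frame $(e_i)_i$. By Lemma \ref{le:quasilinear}, $\phi$ is quasi-linear and preserves squares, and the elements $q_i:=\phi(e_i)$ form a frame. Objects attached to this second frame will carry a prime. We have to show that $\phi$ is linear. By Proposition \ref{prop:Gleason}, it suffices to show that $\phi$ is additive on $\ca{C}_{ij}$ for each edge $\{i,j\}$. As in Martindale's additivity theorem \cite{Martindale}, we do this by multiplying the defect of additivity by suitable elements.

\begin{claim}\label{cl:onto}
For all $i\ne j$ we have $\phi(\ca{C}_{ij})=\ca{C}'_{ij}$. The relations $\sim$ and $\sim'$ coincide.
\end{claim}
\begin{claimproof}
If $P\in\Id(\ca{C}_{ij})$, then $\phi(P)\perp q_k$ for all $k\ne i,j$, so $\phi(P)\in\ca{C}'_{ij}$. Since diagonalizable elements are dense in $\ca{C}_{ij}$, we get $\phi(\ca{C}_{ij})\subseteq\ca{C}'_{ij}$. By the invariance of domain, $\dim\ca{C}_{ij}\le\dim\ca{C}'_{ij}$. All these inequalities are equalities, because
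$$\sum_{i<j}(\dim\ca{C}_{ij}-2)=\dim\A-n=\sum_{i<j}(\dim\ca{C}'_{ij}-2).$$
So $\phi(\ca{C}_{ij})$ is open in $\ca{C}'_{ij}$. It contains $0$ and is invariant under scalar multiplication, hence it equals $\ca{C}'_{ij}$.

If $i\sim j$, then $\phi$ maps a path of idempotents from $e_i$ to $e_j$ to such a path from $q_i$ to $q_j$, so $i\sim'j$. Both relations contain $k_1^2+\cdots+k_p^2$ pairs, so they are equal.
\end{claimproof}

\begin{claim}
If $\{i,j\}$ is an edge of the first kind, then $\phi$ is additive on $\ca{C}_{ij}$.
\end{claim}
\begin{claimproof}
The edge is not free, so for some $k\ne i,j$ the space
$$\ca{U}:=\ca{V}_{ik}+\ca{V}_{jk}=f_{ij}\A e_k+e_k\A f_{ij}\subseteq\ca{R}$$
is nonzero. By Lemma \ref{le:edges}(a), neither $\{i,k\}$ nor $\{j,k\}$ is an edge. Thus $\ca{U}=\ca{W}_{ik}+\ca{W}_{jk}$, and \eqref{eq:W} applies to its elements. Let $X\in\ca{C}_{ij}$ and $z\in\ca{U}$. Then $X\circ z\in\ca{U}$ and $z^2\in\ca{R}\cap(\ca{C}_{ij}+\C e_k)=0$, so that $\phi(z)^2=0$. Hence
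$$\phi(X)^2+\phi(X\circ z)=\phi((X+z)^2)=(\phi(X)+\phi(z))^2=\phi(X)^2+\phi(X)\circ\phi(z),$$
that is, $\phi(X\circ z)=\phi(X)\circ\phi(z)$.

Given $X,Y\in\ca{C}_{ij}$, Claim \ref{cl:onto} provides $Z\in\ca{C}_{ij}$ with $\phi(Z)=\phi(X+Y)-\phi(X)-\phi(Y)$. Since $\phi$ is linear on $\ca{U}$, we get $\phi(Z\circ z)=\phi(Z)\circ\phi(z)=0$ for all $z\in\ca{U}$. By injectivity, $Z\circ\ca{U}=0$. So $Z$ annihilates the left module $f_{ij}\A e_k$ and the right module $e_k\A f_{ij}$ over the simple algebra $\ca{C}_{ij}$. One of them is nonzero, hence $Z=0$.
\end{claimproof}

\begin{claim}
If $\{i,j\}$ is an edge of the second kind, then $\phi$ is additive on $\ca{C}_{ij}$.
\end{claim}
\begin{claimproof}
By Claim \ref{cl:onto}, $\ca{V}'_{ij}$ is an ideal of $\ca{C}'_{ij}$ with quotient $\C^2$. For $v\in\ca{V}_{ij}$, the idempotent $\phi(e_i+v)\in\ca{C}'_{ij}$ depends continuously on $v$ and equals $q_i$ for $v=0$. Hence it lies in $q_i+\ca{V}'_{ij}$. Put $h(t,v):=\phi(te_i+v)-tq_i$. Writing $\lambda e_i+\lambda'e_j+v=\lambda'f_{ij}+t(e_i+v/t)$ with $t=\lambda-\lambda'$, we obtain
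\begin{equation}\label{eq:h}
\phi(\lambda e_i+\lambda'e_j+v)=\lambda q_i+\lambda'q_j+h(\lambda-\lambda',v),\qquad h(\lambda-\lambda',v)\in\ca{V}'_{ij},
\end{equation}
first for $\lambda\ne\lambda'$ and then, by continuity, in general.

Let $k\ne i,j$ and $z\in\ca{V}_{jk}$, and put $X:=te_i+v$. Formula \eqref{eq:Gleason} gives $\phi(X+z)=\phi(X)+\phi(z)$. As $j\not\sim k$, we have $z^2=0$. Hence $(X+z)^2=X^2+v\circ z$, where $v\circ z\in\ca{W}_{ik}$. Apply $\phi$, and use \eqref{eq:W} and the preservation of squares. This yields $\phi(v\circ z)=\phi(X)\circ\phi(z)$. Since $\phi(z)\in\ca{C}'_{jk}$ is orthogonal to $q_i$,
\begin{equation}\label{eq:hz}
\phi(v\circ z)=h(t,v)\circ\phi(z).
\end{equation}
The same argument with $X:=-te_j+v$ proves \eqref{eq:hz} for $z\in\ca{V}_{ik}$.

Now consider a defect $d:=h(t+t',v+v')-h(t,v)-h(t',v')\in\ca{V}'_{ij}$. By Claim \ref{cl:onto} and \eqref{eq:h}, $d=\phi(Z)=h(0,Z)$ for some $Z\in\ca{V}_{ij}$. The left-hand side of \eqref{eq:hz} is linear in $v$ by \eqref{eq:W}, and it does not depend on $t$. Therefore
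$$\phi(Z\circ z)=d\circ\phi(z)=0,\qquad\text{for all }z\in\ca{V}_{ik}\cup\ca{V}_{jk},\ k\ne i,j.$$
By injectivity, $Z\in\ca{S}_{ij}=0$. So $h$ is additive, and the claim follows from \eqref{eq:h}.
\end{claimproof}

Thus $\phi$ is linear and injective and preserves squares, so it is a Jordan automorphism.
\end{proof}

Without injectivity the answer is simpler, and it extends to all codomains.

\begin{theorem}\label{thm:noninjective}
For a unital finite-dimensional complex algebra $\A$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $e\A e=\C e$ for every primitive idempotent $e$, and no quotient of $\A$ is isomorphic to $M_2$ or $\ca{T}_2$.
\item Every CS preserver $\A\to\A$ is a Jordan homomorphism.
\item Every CS map from $\A$ to a unital Banach algebra which sends diagonalizable elements to diagonalizable elements is a Jordan homomorphism.
\end{enumerate}
\end{theorem}

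\begin{proof}
By Lemma \ref{le:edges}(b), condition (i) says that $\A$ has scalar corners and no edge. In that case the maps in (ii) and (iii) are quasi-linear and preserve squares by Lemma \ref{le:quasilinear}, and they are linear by Proposition \ref{prop:Gleason}. If (i) fails, Lemma \ref{le:counter} gives a map which violates both (ii) and (iii).
\end{proof}

When the codomain is the ambient matrix algebra, there turn out to be no examples beyond those of \cite{GT}.

\begin{corollary}\label{cor:subalgebras}
Let $\A$ be any subalgebra of $M_m$ containing $I$. All injective CS preservers $\A\to M_m$ are Jordan homomorphisms if and only if $\A$ is similar to an SMA satisfying \eqref{eq:GT}.
\end{corollary}

\begin{proof}
Fix a frame $(e_1,\ldots,e_n)$ of $\A$. If $n=m$, then $\A$ is similar to an algebra containing the diagonal matrices, and Theorem \ref{thm:GT} applies. If $n<m$, then $\A$ is not similar to an SMA, and we must construct a nonlinear injective CS preserver. By Lemma \ref{le:counter}(a), we may assume that $\A$ has scalar corners. We may also assume that $e_1$ has rank at least two, and we choose a nonzero nilpotent $Z\in e_1M_me_1$.

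Take a small open neighbourhood $U\subseteq\A$ of $X_0:=\sum_kke_k$ consisting of regular elements, with $0\notin\overline U$. For $X\in U$, let $P(X)$ be the Riesz idempotent of the eigenvalue near $1$. If $U$ is small enough, then
$$s(X):=P(X)e_1+(I-P(X))(I-e_1)$$
is invertible, and it conjugates $e_1$ to $P(X)$. Choose a continuous function $c$ with compact support in $U$ and $c(X_0)=1$. Put $N(X):=c(X)s(X)Zs(X)^{-1}\in P(X)M_mP(X)$ for $X\in U$, and $N(X):=0$ otherwise. We claim that the continuous map $\phi(X):=X+N(X)$ works.

If $X\in U$ and $Y\in\A$ commutes with $X$, then $Y$ lies in the span of the Riesz frame of $X$, so $Y\leftrightarrow N(X)$. If also $Y\in U$, then $X$ and $Y$ have the same Riesz idempotents. Thus $P(X)$ and $P(Y)$ are equal or orthogonal, and accordingly $N(X)$ and $N(Y)$ are proportional or orthogonal. So $\phi$ preserves commutativity. Moreover, $\phi(X)_{\mathrm s}=X_{\mathrm s}$ for all $X$, so $\phi$ preserves spectra. It is injective, because it fixes all nonregular elements, and a regular element equals its diagonalizable part. Finally, $\phi$ is the identity near $0$ and moves $X_0$, so it is not linear.
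\end{proof}

\section{Arbitrary codomains}\label{sec:codomain}

A CS map into a larger algebra need not preserve diagonalizability, so Lemma \ref{le:quasilinear} is not available. We work instead with the map $Q$ of Lemma \ref{le:Q}. The algebra $\A$ is not assumed to have scalar corners in this section. The next proposition is an analogue of Dye's theorem \cite{Dye}, and its proof uses the splitting technique of Jacobson and Rickart \cite{JR}.

\begin{proposition}\label{prop:Dye}
Suppose that every irreducible representation of $\A$ has dimension at least three. Let $Q:\Id(\A)\to\Id(\B)$ be a continuous measure which preserves orthogonality, with $Q(1)=1$. Then $Q$ extends to a map $J=\beta+\gamma:\A\to\B$, where $\beta$ and $\gamma$ are real-linear, $\beta$ is multiplicative, $\gamma$ is antimultiplicative, and $\beta(X)\perp\gamma(Y)$ for all $X,Y\in\A$.
\end{proposition}

\begin{proof}
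Fix a frame and put $q_i:=Q(e_i)$. All classes have at least three elements. Hence, for $i\ne j$, there is $m\notin\{i,j\}$ with $m\sim i$, and every $z\in\A_{ij}$ factors as
\begin{equation}\label{eq:factor}
z=z'z'',\qquad z':=E_{im}\in\A_{im},\quad z'':=E_{mi}z\in\A_{mj}.
\end{equation}
By Lemma \ref{le:measure}(c), $\alpha(x):=Q_{e_i}(x)$ is additive on $\A_{ij}$. By Lemma \ref{le:measure}(a), it also equals $Q_{e_j}(x)$. Extend $\alpha$ additively to $\bigoplus_{i\ne j}\A_{ij}$. Lemma \ref{le:measure}(b) and its mirror image give
\begin{equation}\label{eq:row}
Q(e_i+x)=q_i+\alpha(x),\qquad\text{for }x\in e_i\A(1-e_i)\cup(1-e_i)\A e_i.
\end{equation}
For such $x$ both $q_i\pm\alpha(x)$ are idempotents, so $\alpha(x)^2=0$ and $q_i\circ\alpha(x)=\alpha(x)$. If $x\in\A_{ij}$, the last identity holds for both $q_i$ and $q_j$. It follows that
$$\alpha(x)=\beta(x)+\gamma(x),\qquad\text{where}\quad\beta(x):=q_i\alpha(x)q_j,\quad\gamma(x):=q_j\alpha(x)q_i.$$

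\begin{claim}\label{cl:relations}
If $i,j,k$ are distinct, $x\in\A_{ij}$ and $y\in\A_{jk}$, then $\beta(xy)=\beta(x)\beta(y)$ and $\gamma(xy)=\gamma(y)\gamma(x)$. Moreover, $\beta(z)\perp\gamma(x)$ for all $x,z\in\bigcup_{i\ne j}\A_{ij}$.
\end{claim}
\begin{claimproof}
The idempotents $e_i+x+xy$ and $e_k-y$ are orthogonal. By \eqref{eq:row}, so are $q_i+\alpha(x)+\alpha(xy)$ and $q_k-\alpha(y)$. The $(i,k)$ component of their product and the $(k,i)$ component of the reversed product give the first two identities.

Let $x\in\A_{ij}$. The product $\gamma(x)\beta(z)$ vanishes trivially unless $z\in\A_{ik}$ for some $k\neq i$. In that case $\alpha(x)$, $\alpha(z)$ and their sum have square zero, so $\alpha(x)\circ\alpha(z)=0$. For $k\ne j$, the $(j,k)$ component of this identity is $\gamma(x)\beta(z)=0$. For $k=j$, \eqref{eq:factor} gives $\gamma(x)\beta(z)=\gamma(x)\beta(z')\beta(z'')=0$. The identity $\beta(z)\gamma(x)=0$ is proved in the same way, using columns.
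\end{claimproof}

\begin{claim}
$\beta$ and $\gamma$ extend to real-linear maps on $\A$ with orthogonal ranges, such that $\beta$ is multiplicative, $\gamma$ is antimultiplicative, and both send $\A_{ii}$ into $q_i\B q_i$.
\end{claim}
\begin{claimproof}
We first check that
\begin{equation}\label{eq:triple}
\beta(x)\beta(y)\beta(z)=\beta(xyz),\qquad x\in\A_{ij},\ y\in\A_{jk},\ z\in\A_{kl},
\end{equation}
whenever $i\ne j$, $j\ne k$, $k\ne l$ and $l\ne i$. If $i\ne k$ or $j\ne l$, apply Claim \ref{cl:relations} twice. If $k=i$ and $l=j$, factor $z$ as in \eqref{eq:factor} and use the case just proved:
$$\beta(x)\beta(y)\beta(z')\beta(z'')=\beta(xyz')\beta(z'')=\beta(xyz).$$

For each $i$ choose $k\sim i$ with $k\ne i$, and put $\beta(a):=\beta(aE_{ik})\beta(E_{ki})$ for $a\in\A_{ii}$. By \eqref{eq:triple}, $\beta(a)\beta(x)=\beta(ax)$ and $\beta(y)\beta(a)=\beta(ya)$ for $x\in\A_{ij}$, $y\in\A_{ji}$ and $j\ne i$. Consequently, for $a,b\in\A_{ii}$,
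\begin{align*}
\beta(a)\beta(b)&=\beta(abE_{ik})\beta(E_{ki})=\beta(ab),\\
\beta(x)\beta(y)&=\beta(x)\beta(y)\beta(e_i)=\beta(xyE_{ik})\beta(E_{ki})=\beta(xy).
\end{align*}
Since $\beta(\A_{ij})\subseteq q_i\B q_j$ for all $i,j$, the additive extension of $\beta$ to $\A$ is multiplicative. It is continuous, hence real-linear. The same argument in the opposite algebra of $\B$ extends $\gamma$. The new values are products of the old ones, so the ranges remain orthogonal.
\end{claimproof}

Put $J:=\beta+\gamma$. This map preserves the products $X\circ Y$ and $XYZ+ZYX$. It is determined by its values on the spaces $\A_{ij}$ with $i\ne j$, because for $a\in\A_{ii}$ and distinct $i\sim j\sim m$ we have
\begin{equation}\label{eq:generate}
a=(aE_{ij})E_{jm}E_{mi}+E_{mi}E_{jm}(aE_{ij}).
\end{equation}

\begin{claim}
$J$ does not depend on the frame.
\end{claim}
\begin{claimproof}
By (F1) and (F3), it suffices to consider the frame $(e'_i)_i$ obtained by an elementary move with $y\in\A_{kl}$. Let $J'$ be the map constructed from it, and let $x\in\A'_{ij}$ with $i\neq j$ and $\{i,j\}\ne\{k,l\}$. One of $i,j$, call it $r$, lies outside $\{k,l\}$, so $e'_r=e_r$. Applying \eqref{eq:row} in both frames gives $J'(x)=Q_{e_r}(x)=J(x)$. By \eqref{eq:factor}, every element of $\A'_{kl}$ or $\A'_{lk}$ is a product $z'\circ z''$ of two such elements. So $J$ and $J'$ agree on all $\A'_{ij}$ with $i\ne j$, and by \eqref{eq:generate} on $\A$.
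\end{claimproof}

An elementary move changes $e_i$ by an element of $e_i\A(1-e_i)$ or $(1-e_i)\A e_i$. By \eqref{eq:row}, it does not change $D(e_i):=Q(e_i)-J(e_i)$. Hence $D$ takes the same value at conjugate primitive idempotents. Choosing $j\sim i$ with $j\ne i$, we get $D(e_i)=D(e_j)\in q_i\B q_i\cap q_j\B q_j=0$. So $Q=J$ on all primitive idempotents, and therefore on $\Id(\A)$.
\end{proof}

\begin{theorem}\label{thm:codomain}
Let $\A$ and $\B$ be unital finite-dimensional complex algebras, and suppose that every irreducible representation of $\A$ has dimension at least four. For each CS map $\phi:\A\to\B$ there is a unique unital Jordan homomorphism $J:\A\to\B$ such that
$$\phi(X)_{\mathrm s}=J(X)_{\mathrm s},\qquad\text{for all }X\in\A.$$
If $\A$ has scalar corners, then $\phi(X)-J(X)$ is nilpotent and commutes with $J(X)$ for every $X$. In particular, for $n\ge4$ every CS map $\phi:M_n\to M_m$ has the form
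$$\phi(X)=T\diag(X,\ldots,X,X^t,\ldots,X^t)T^{-1}+N(X),$$
where $T\in M_m^\times$, and $N(X)$ is a nilpotent matrix commuting with the first summand.
\end{theorem}

\begin{proof}
Regard $\B$ as a unital subalgebra of a matrix algebra, with trace $\tr$. Let $Q$ be as in Lemma \ref{le:Q}, and let $J$ be its extension from Proposition \ref{prop:Dye}. The point is to show that $J$ is complex-linear. The element $\iota:=J(\iu1)$ satisfies $\iota^2=-1$ and $J(\iu X)=\iota J(X)=J(X)\iota$. Hence $E:=\frac12(1+\iu\iota)$ is an idempotent commuting with the range of $J$. The map $(1-E)J$ is complex-linear, while $K:=EJ$ is conjugate-linear.

Suppose that $E\ne0$. Number a frame so that $K(e_1)\ne0$ and the indices $1,2,3,4$ lie in one class. For $\lambda\ne0$ and $k,l\in[1,4]$ put
$$s:=1-\lambda^{-1}E_{12},\qquad H_{kl}:=sE_{kl}s^{-1},\qquad P:=H_{11}+H_{33}=e_1+e_3+\lambda^{-1}E_{12}.$$
By Lemma \ref{le:Q}, $N:=\phi(\lambda P)-\lambda J(P)$ is nilpotent, and it commutes with $J(R)$ for every idempotent $R$ commuting with $P$. Among these idempotents are $H_{kk}+cH_{kl}$, where $c\in\C$ and $\{k,l\}$ is $\{1,3\}$ or $\{2,4\}$. Thus $N$ commutes with $J(H_{kk})$ and with
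$$J(\iu H_{kl})\circ J(H_{lk})=\iota J(H_{kk}+H_{ll}).$$
It therefore commutes with their product $\iota J(H_{kk})$, and so with the idempotent $p_k:=K(H_{kk})$, for every $k\in[1,4]$. As $N$ is nilpotent, $\tr(Np_k)=0$. For any distinct $k,l\in[1,4]$ we have $K(H_{kl})=[p_k,[p_k,K(H_{kl})]]$, so $\tr(NK(H_{kl}))=0$ as well. Since $E_{21}$ is a linear combination of the $H_{kl}$, we conclude that $\tr(NK(E_{21}))=0$. Hence
$$\tr\big(\phi(\lambda P)K(E_{21})\big)=\lambda\tr\big(K(P)K(E_{21})\big)=\frac\lambda2\tr K(P\circ E_{21})=\frac{\lambda}{2\overline\lambda}\tr K(e_1+e_2).$$
In the last step we used $P\circ E_{21}=E_{21}+\lambda^{-1}(e_1+e_2)$ and $K(E_{21})^2=0$. As $\lambda\to0$ we have $\lambda P\to E_{12}$, so the left-hand side converges. The right-hand side does not, because $K(e_1+e_2)$ is a nonzero idempotent. This contradiction shows that $E=0$, so $J$ is a unital Jordan homomorphism.

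By Lemma \ref{le:Q}(b) and (c), $\phi(X)-J(X_{\mathrm s})$ is nilpotent and commutes with the diagonalizable element $J(X_{\mathrm s})$. Thus $\phi(X)_{\mathrm s}=J(X_{\mathrm s})=J(X)_{\mathrm s}$. This identity determines $J$ on the idempotents, hence on the spaces $\A_{ij}$ with $i\ne j$, hence on $\A$ by \eqref{eq:generate}.

For diagonalizable $X$ we have shown that $\phi(X)-J(X)$ is nilpotent and commutes with $J(X)$. Both conditions are closed, so they hold for all $X$ when $\A$ has scalar corners. For $\A=M_n$, the stated form follows by applying the representation theory of $M_n$ to $\beta$ and to $X\mapsto\gamma(X^t)$.
\end{proof}

\section{Examples and final remarks}\label{sec:examples}

The conditions of Theorems \ref{thm:main} and \ref{thm:noninjective} can be read off from the usual presentations of an algebra. For brevity, we call $\A$ \emph{rigid} if it satisfies the equivalent conditions of Theorem \ref{thm:main}.

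\begin{example}
An SMA $\A_\rho$ has scalar corners. Let $(i,j)\in\rho$ with $i\ne j$. The pair $\{i,j\}$ is a free edge exactly when no $k\notin\{i,j\}$ lies between $i$ and $j$, below $i$, or above $j$. So for SMAs rigidity is equivalent to \eqref{eq:GT}.

A block upper-triangular algebra satisfies the conditions of Theorem \ref{thm:noninjective} exactly when it has no diagonal block of size two and no two adjacent diagonal blocks of size one. Thus injectivity can be dispensed with for many algebras that are not semisimple.
\end{example}

\begin{example}
Let $\A$ be the path algebra of a finite quiver without oriented cycles, with multiple arrows allowed. Then $\A_{ij}$ is spanned by the paths from $i$ to $j$, and $\A$ has scalar corners. The edges are the pairs of vertices joined by an arrow. If there is an arrow from $i$ to $j$, then $\ca{S}_{ij}\ne0$ exactly when $i$ is a source and $j$ is a sink. Hence \emph{$\A$ is rigid if and only if no arrow goes from a source to a sink}.
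\end{example}

\begin{example}
Let $n,\ell\ge2$, and let $\A$ be the path algebra of the oriented $n$-cycle modulo all paths of length $\ell$. It has scalar corners if and only if $\ell\le n$. In that case the edges are the pairs of neighbouring vertices, and the one-dimensional ideals are spanned by the paths of length $\ell-1$. The ends of such a path are neighbours when $\ell=2$ or $\ell=n$. So \emph{$\A$ is rigid if and only if $3\le\ell\le n-1$}. For $\ell=n\ge3$, the ideal which obstructs rigidity runs in the direction opposite to the arrow. This cannot happen in an SMA, and it is the reason why linked characters are taken in either order.
\end{example}

\begin{remark}
We close with three comments on Theorem \ref{thm:codomain}.
\begin{itemize}
\item The nilpotent term cannot be omitted, even for injective maps. This is shown by the CS preserver
$$M_n\to M_{2n},\qquad X\mapsto\begin{bmatrix}X&\|X\|X\\0&X\end{bmatrix}.$$
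\item Irreducible representations of dimension one or two cannot be allowed in general. Indeed, Lemma \ref{le:counter} gives nonlinear CS preservers of $\ca{T}_2$ and $M_2$ which preserve diagonalizability. If the conclusion of the theorem held for them, they would agree with a linear map on a dense set.
\item If irreducible representations of dimension three are allowed, Lemma \ref{le:Q} and Proposition \ref{prop:Dye} still give a real-linear map $J$ preserving squares, such that $\phi(X)_{\mathrm s}=\sum_\lambda\lambda J(P_\lambda)$, where the $P_\lambda$ are the Riesz idempotents of $X$. We do not know whether $J$ must be complex-linear, even for maps $M_3\to M_m$ with $m$ large. For maps $M_n\to M_n$, the conjugate-linear candidate $P\mapsto P^*$ corresponds to the discontinuous preserver studied in \cite{CGT}. For maps $M_3\to M_m$ which preserve diagonalizability, the answer is affirmative by Theorem \ref{thm:noninjective}.
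\end{itemize}
\end{remark}

\end{document}
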